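\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,bm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tproj}{\mathbb{TP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\liftP}{\bm{\mathcal{P}}}
\newcommand{\lv}{\bm{v}}
\newcommand{\lf}{\bm{f}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\init}{\mathsf{in}}

\title{Exact lifts of tropical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lift of a tropical polytope to the field of Hahn series is called exact when its facet-defining half-spaces are sent by the valuation map to tropical half-spaces which cut out the polytope. Allamigeon and Katz proved that a pure tropical polytope has an exact lift, and that all lifts of its generators are exact when these are in general position. We strengthen both statements. First, we give a closed formula for an exact lift of an arbitrary tropical polytope, with one vector for each extreme point and each of its extremality types. The formula involves a single constant, for which we find the sharp threshold. Second, we replace general position by a combinatorial condition which, for pure polytopes, is necessary and sufficient for all lifts of the generators to be exact. The same condition characterizes exactness for arbitrary polytopes with generators in general position.
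\end{abstract}

\maketitle

\section{Introduction}

Tropical convexity is based on the \emph{max-plus semiring}, whose operations are $x\oplus y:=\max\{x,y\}$ and $x\odot y:=x+y$. These operations act on vectors coordinate by coordinate, and we regard vectors of $\R^n$ as points of the \emph{tropical projective space} $\tproj^{n-1}:=\R^n/(1,\dots,1)\R$. Throughout, $n\geq 3$ and $[n]:=\{1,\dots,n\}$. Points $v^1,\dots,v^p$ generate the \emph{tropical polytope}
\[
\PP:=\bigl\{(\lambda_1\odot v^1)\oplus\dots\oplus(\lambda_p\odot v^p)\mid \lambda_1,\dots,\lambda_p\in\R\bigr\}\subset\tproj^{n-1}\;,
\]
which is called \emph{pure} if its interior is dense in it. The $k$-th \emph{sector} with apex $a$ is the set $\Sec(a,k)$ of points $x$ such that the largest coordinate of $x-a$ is attained at $k$. A point $v$ is \emph{extreme of type $k$} in $\PP$ if $\PP\cap\Sec(v,k)=\{v\}$. An extreme point may have several types.

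Let $\K$ be the ordered field of real Hahn series in $t$, with the valuation normalized by $\val(t^{-\alpha})=\alpha$. By a \emph{lift of the generators} $v^1,\dots,v^p$ we mean a cone of $\K^n$ generated by vectors $\lv^1,\dots,\lv^p$ with positive entries such that $\val(\lv^r)=v^r$. A \emph{lift of $\PP$} is a lift of any finite family which generates $\PP$, repetitions being allowed. The valuation maps a lift onto $\PP$, and its facet-defining half-spaces onto tropical half-spaces containing $\PP$~\cite{DY}. We say that a lift is \emph{exact} if it has dimension $n$ and the intersection of these tropical half-spaces is $\PP$.

Settling a conjecture of Develin and Yu~\cite[Conjecture~2.10]{DY}, Allamigeon and Katz~\cite[Theorem~1]{AK17} proved two statements on a pure polytope: it has an exact lift, and if its generators are in general position, then all their lifts are exact. Their lift is obtained from a symbolic perturbation, and depends on auxiliary points in general position and on two sufficiently small parameters. They also showed by examples that neither purity nor general position can simply be dropped when each generator is lifted once.

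Our first result shows that purity is not needed if each extreme point is lifted once for each of its types. Given a real number $M>0$, let $\liftP_M$ be the cone generated by the vectors
\begin{equation}\label{eq:lift}
\bigl(t^{-v_1},\dots,t^{-v_{k-1}},\,M\,t^{-v_k},\,t^{-v_{k+1}},\dots,t^{-v_n}\bigr)\;,
\end{equation}
where $v$ ranges over the extreme points of $\PP$ and $k$ over the types of $v$.

\begin{theorem}\label{th:explicit}
If $M>n-2$, then $\liftP_M$ is an exact lift of $\PP$, for every tropical polytope $\PP\subset\tproj^{n-1}$. The threshold is sharp: there is a pure polytope in $\tproj^{n-1}$ for which $\liftP_M$ is not exact for any $M<n-2$.
\end{theorem}

Each extreme point of a pure polytope has a single type, so Theorem~\ref{th:explicit} contains the first statement of Allamigeon and Katz. The number of vectors in~\eqref{eq:lift} is the least possible for all pure polytopes and all polytopes of $\tproj^2$. In every dimension, it is optimal in the worst case up to a factor which tends to $2$ (Proposition~\ref{prop:number}). The theorem also shows that for $n\geq4$ the most obvious lift, $v\mapsto t^{-v}$, may fail to be exact for a pure polytope.

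Our second result identifies what is really required of the generators for all their lifts to be exact. Set
\[
A_r(a):=\{k\in[n]\mid v^r\in\Sec(a,k)\}\;,
\]
and call a subset of $[n]$ \emph{feasible at $a$} if it is a union of some of the sets $A_r(a)$. A pair $(a,B)$, with $a\in\PP$ and $\emptyset\neq B\subset[n]$, is \emph{essential} if, for every $r\in[p]$, the set $A_r(a)$ is not contained in $B$ and $B\cup A_r(a)$ is feasible at $a$. There are finitely many essential pairs (Lemma~\ref{lem:essIj}). An essential pair is \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $a$ belongs to the closure of the interior of $\PP$, and
\item\label{R2} for some $i\notin B$, the set $B\cup\{i\}$ is feasible at $a$ and every $A_r(a)$ contained in it has at most two elements.
\end{enumerate}

\begin{theorem}\label{th:all}
If all essential pairs are regular, then every lift of the generators $v^1,\dots,v^p$ is exact. The converse holds if $\PP$ is pure, whatever the position of the generators. It also holds if the generators are in general position, whether or not $\PP$ is pure.
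\end{theorem}

For pure polytopes~\ref{R1} is automatic, so~\ref{R2} is the weakest hypothesis which can replace general position in~\cite[Theorem~1]{AK17}. It holds, for instance, as soon as the $2\times2$ submatrices of the matrix of generators are tropically non-singular (Corollary~\ref{cor:pairs}). Theorem~\ref{th:all} also yields a non-pure polytope such that all lifts of its extreme points are exact (Example~\ref{ex:nonpure}). We make no claim of necessity when purity and general position both fail.

Several earlier works are related to ours. The idea of enlarging the coordinate given by the extremality type comes from~\cite{AK17}, and the half-spaces which we recover from $\liftP_M$ were introduced in~\cite{AK13}. Exactness is also known under conditions on the tropicalized half-spaces themselves, namely purity of their intersection~\cite[Proposition~2.9]{DY} or general position~\cite{ABGJ}. One can also construct a lift by lifting a given system of tropical inequalities~\cite[Proposition~2.6]{ABGJ}, and similar lifts are used in~\cite{LS} for signed tropical convexity. That construction needs the half-spaces as input and does not prescribe the vertices, whereas~\eqref{eq:lift} is written down from the extreme points alone. Finally, the threshold $n-2$ has a precedent for square matrices: Johnson and Smith~\cite{JS} showed that a normalized strict path product matrix becomes an inverse $M$-matrix when $n-3$ is added to its unit diagonal. We do not use their result.

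The plan of the paper is the following. Section~\ref{sec:prelim} collects the known facts on which we rely. In Section~\ref{sec:local} we reduce exactness to a sign condition at the essential pairs, which can be studied on real polyhedral cones. Theorem~\ref{th:explicit} is proved in Section~\ref{sec:explicit} by a fixed point argument, and Theorem~\ref{th:all} in Section~\ref{sec:all}. Neither proof uses~\cite[Theorem~1]{AK17}.

\section{Preliminaries}\label{sec:prelim}

We denote by $e_F\in\R^n$ the indicator vector of $F\subset[n]$, and write $e_k$ for $e_{\{k\}}$. Points of $\tproj^{n-1}$ are identified with representatives in $\R^n$. A set is \emph{tropically convex} if it is closed under the operations $(x,y)\mapsto(\lambda\odot x)\oplus(\mu\odot y)$, where $\lambda,\mu\in\R$. A square matrix $(u_{kr})$ is \emph{tropically singular} if at least two permutations $\sigma$ maximize $\sum_k u_{k\sigma(k)}$. The generators are in \emph{general position} if the matrix $(v^r_k)$ has no tropically singular square submatrix.

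The set $A_r(x)$ consists of the indices at which $v^r-x$ is largest. By~\cite{DS},
\begin{equation}\label{eq:member}
x\in\PP\iff A_1(x)\cup\dots\cup A_p(x)=[n]\;.
\end{equation}
Directly from the definition, for all $z$ close enough to $x$ we have
\begin{equation}\label{eq:near}
A_r(z)=\{k\in A_r(x)\mid z_k-x_k\leq z_l-x_l\text{ for all }l\in A_r(x)\}\;.
\end{equation}
In particular, for $F\subset[n]$ and small $\epsilon>0$,
\begin{equation}\label{eq:move}
A_r(x+\epsilon e_F)=
\begin{cases}
A_r(x)&\text{if }A_r(x)\subset F,\\
A_r(x)\setminus F&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Extreme points and $(I,j)$-pseudovertices}

The extreme points of $\PP$ generate $\PP$, and they occur in every generating family~\cite{GK,BSS}. We use two further facts from~\cite[Section~3.1]{AK17}:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} for all $x\in\PP$ and $k\in[n]$, the sector $\Sec(x,k)$ contains an extreme point of type $k$;
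\item\label{E2} $\PP$ is pure if, and only if, each of its extreme points has exactly one type.
\end{enumerate}

\begin{lemma}\label{lem:descent}
If $k\in A_r(a)$, then there is a generator $v^s\in\Sec(v^r,k)$, extreme of type $k$, such that $k\in A_s(a)\subset A_r(a)$.
\end{lemma}

\begin{proof}
Take $v^s\in\Sec(v^r,k)$ as given by~\ref{E1}. For every $l$ we have $v^s_l-v^s_k\leq v^r_l-v^r_k\leq a_l-a_k$, and the second inequality is strict when $l\notin A_r(a)$.
\end{proof}

For a non-empty proper subset $I$ of $[n]$, let $\HH(a,I):=\bigcup_{i\in I}\Sec(a,i)$ be the \emph{tropical half-space} with apex $a$ and sectors $I$. Given $j\notin I$, a point $a\in\PP$ is an \emph{$(I,j)$-pseudovertex} if
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} every $A_r(a)$ meets $I$, that is, $\PP\subset\HH(a,I)$;
\item\label{P2} for each $i\in I$ there is $r$ such that $j\in A_r(a)$ and $A_r(a)\cap I=\{i\}$.
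\end{enumerate}
This is the notion of~\cite{AK13,AK17} in our notation. By Lemma~\ref{lem:descent}, the generator in~\ref{P2} can be chosen extreme of type $j$, so the notion depends only on $\PP$.

\subsection{Hahn series and images of half-spaces}

An element of $\K$ is a series $\sum_\alpha x_\alpha t^\alpha$ with real coefficients and well-ordered support in $\R$. If it is non-zero and $\alpha$ is its least exponent, its \emph{valuation} is $-\alpha$ and its \emph{leading coefficient} is $x_\alpha$. The sign of the series is that of its leading coefficient, and $\val(0)=-\infty$. The series of valuation at most $0$ form a ring $\mathcal{O}$, which contains every series lying between two of its elements. Taking the constant term defines an order-preserving ring homomorphism $\mathcal{O}\to\R$, the \emph{residue}.

A \emph{facet normal} of an $n$-dimensional polyhedral cone, in $\K^n$ or in $\R^n$, is a non-zero linear form which is non-negative on the cone and vanishes on a facet. If $\lf\in\K^n$ has a positive entry, then by~\cite[Proposition~2.4]{DY} the valuation maps the set of positive vectors $\bm{x}$ satisfying $\lf\cdot\bm{x}\geq0$ onto the tropically convex set
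\[
\HH(\lf):=\Bigl\{x\in\tproj^{n-1}\mid\max_{\lf_k>0}(\val(\lf_k)+x_k)\geq\max_{\lf_k<0}(\val(\lf_k)+x_k)\Bigr\}\;.
\]
Thus an $n$-dimensional lift is exact when $\PP=\bigcap_{\lf}\HH(\lf)$, where $\lf$ ranges over its facet normals.

\section{Local properties of polytopes and of their lifts}\label{sec:local}

\subsection{Essential pairs}

Let $x\in\PP$. By~\eqref{eq:member} and~\eqref{eq:move},
\begin{equation}\label{eq:feasible}
F\text{ is feasible at }x\iff x+\epsilon e_F\in\PP\text{ for all small }\epsilon>0\;.
\end{equation}
So the feasible sets describe the tangent cone of $\PP$ at $x$, in the sense of~\cite{AGG}. A pair $(a,B)$ is essential when every non-empty set $F$ feasible at $a$ is such that $F\not\subset B$ and $B\cup F$ is feasible. Hence essential pairs depend only on $\PP$, and not on the generators. They are a geometric analogue of the quasi-closed sets of Guigues and Duquenne in the theory of closure systems, see~\cite{Wild}. The next proposition shows that they are the only places where an external representation has to be tested.

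\begin{proposition}\label{prop:essential}
Let $\QQ$ be a tropically convex set containing $\PP$. Then $\QQ\neq\PP$ if, and only if, there is an essential pair $(a,B)$ such that $a+\epsilon e_B\in\QQ$ for all small $\epsilon>0$.
\end{proposition}

\begin{proof}
If $(a,B)$ is essential, then $B$ is not feasible at $a$, so the ``if'' part follows from~\eqref{eq:feasible}.

For the converse, say that $(x,B)$ \emph{escapes} if $x\in\PP$, the set $B$ is non-empty and contains no $A_r(x)$, and $x+\epsilon e_B\in\QQ$ for all small $\epsilon>0$. We first find such a pair. Take $y\in\QQ\setminus\PP$, and set $\lambda_r:=\min_k(y_k-v^r_k)$ and $x:=\bigoplus_r\lambda_r\odot v^r\in\PP$. Then $x\leq y$ and $\delta:=\max_k(y_k-x_k)>0$. Let $B$ be the set of indices attaining this maximum. An index $k$ attaining the minimum in $\lambda_r$ satisfies $\lambda_r+v^r_k=x_k=y_k$, so it lies in $A_r(x)\setminus B$. Moreover, $x+\epsilon e_B=x\oplus((\epsilon-\delta)\odot y)\in\QQ$ for small $\epsilon>0$. Hence $(x,B)$ escapes.

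Now choose an escaping pair $(x,B)$ with $|B|$ minimal. Let $X\subset\R^n$ be the set of vectors $z\geq x$ which represent a point of $\PP$, agree with $x$ on $B$, and are such that $B$ contains no $A_r(z)$. The last condition reads $\max_{k\notin B}(v^r_k-z_k)\geq\max_{k\in B}(v^r_k-z_k)$ for all $r$, so it is closed. As $\PP$ is compact and $B\neq\emptyset$, the set $X$ is compact, and it contains $x$. Let $a\in X$ maximize the sum of the coordinates. Since $a+\epsilon e_B=a\oplus(x+\epsilon e_B)$, the pair $(a,B)$ escapes.

We claim that $(a,B)$ is essential. Fix $r$, and let $F$ be the union of the sets $A_s(a)$ contained in $B\cup A_r(a)$. Then $A_r(a)\subset F$, and we must show that $B':=B\setminus F$ is empty. Suppose it is not, and let $a':=a+\eta e_F\in\PP$ with $\eta>0$ small. For small $\epsilon>0$ we have $a'+\epsilon e_{B'}=a'\oplus(a+\epsilon e_B)\in\QQ$. Besides, no $A_s(a')$ is contained in $B'$. This is clear from~\eqref{eq:move} if $A_s(a)\subset F$. Otherwise, $A_s(a)$ has an element outside $B\cup A_r(a)$, and this element lies in $A_s(a')$. Therefore $(a',B')$ escapes, and $B'=B$ by minimality. It follows that $F\cap B=\emptyset$ and $a'\in X$, which contradicts the choice of $a$.
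\end{proof}

Taking $\QQ=\tproj^{n-1}$, we see that essential pairs always exist.

\begin{lemma}\label{lem:essIj}
If $(a,B)$ is essential and $j\in B$, then $a$ is an $(I,j)$-pseudovertex for some $I\subset[n]\setminus B$. In particular, there are finitely many essential pairs.
\end{lemma}

\begin{proof}
Let $I$ be a minimal subset of $[n]\setminus B$ meeting every $A_r(a)$. For $i\in I$, minimality gives $r$ with $A_r(a)\cap I=\{i\}$. As $B\cup A_r(a)$ is feasible, there is $s$ with $j\in A_s(a)\subset B\cup A_r(a)$, and then $A_s(a)\cap I=\{i\}$. This proves~\ref{P2}.

By~\eqref{eq:member}, \ref{P1} and~\ref{P2}, the sets $A_r(a)$ form a connected hypergraph on $[n]$. Since $a_k-a_l=v^r_k-v^r_l$ for $k,l\in A_r(a)$, they determine $a$.
\end{proof}

\begin{lemma}\label{lem:pure}
If $\PP$ is pure and $x\in\PP$, then every $A_r(x)$ contains a singleton of the form $A_s(x)$.
\end{lemma}

\begin{proof}
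Let $A$ be minimal among the sets $A_s(x)$ contained in $A_r(x)$, and let $x':=x+\epsilon e_A\in\PP$ with $\epsilon>0$ small. By~\eqref{eq:move}, every $A_s(x')$ which meets $A$ equals $A$. By~\eqref{eq:member} and~\eqref{eq:near}, $z-x'$ is then constant on $A$ for all $z\in\PP$ near $x'$. Since $\PP$ has interior points arbitrarily close to $x'$, we get $|A|=1$.
\end{proof}

\begin{example}
The points $v^1=(0,0,0)$, $v^2=(0,1,0)$ and $v^3=(0,0,1)$ generate a square. At $a=v^3$, the sets $A_r(a)$ are $\{1,2\}$, $\{2\}$ and $\{1,2,3\}$. The pair $(a,\{1,3\})$ is essential and violates~\ref{R2}. This accounts for the non-exact lift of the square given at the end of~\cite{AK17}.
\end{example}

\subsection{Initial cones}

Let $\liftP$ be a lift generated by $\lv^1,\dots,\lv^p$, and fix $a\in\PP$. The \emph{initial vector} $c^r\in\R^n$ of $\lv^r$ at $a$ has as $k$-th entry the leading coefficient of $\lv^r_k$ if $k\in A_r(a)$, and $0$ otherwise. It is non-negative, with support $A_r(a)$. The \emph{initial cone} $C_a\subset\R^n$ is the cone generated by $c^1,\dots,c^p$. Dually, for $\lf\in\K^n\setminus\{0\}$, the $k$-th entry of $\init_a(\lf)\in\R^n$ is the leading coefficient of $\lf_k$ if $k$ maximizes $\val(\lf_k)+a_k$, and $0$ otherwise. Looking at the terms of largest possible valuation in $\lf\cdot\lv^r$, we obtain
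\begin{equation}\label{eq:initial}
\lf\cdot\lv^r\geq0\implies\init_a(\lf)\cdot c^r\geq0\;,\qquad\lf\cdot\lv^r=0\implies\init_a(\lf)\cdot c^r=0\;.
\end{equation}
We say that a facet normal $\lf$ of $\liftP$ \emph{cuts} the essential pair $(a,B)$ if the entries of $\init_a(\lf)$ indexed by $B$ are non-positive and not all zero.

\begin{proposition}\label{prop:criterion}
An $n$-dimensional lift is exact if, and only if, every essential pair is cut by one of its facet normals.
\end{proposition}

\begin{proof}
A point $x$ lies outside $\HH(\lf)$ precisely when $\lf_k<0$ for all $k$ maximizing $\val(\lf_k)+x_k$. Let $Z$ be the support of $\init_a(\lf)$ and $x=a+\epsilon e_B$, with $\epsilon>0$ small. If $Z\cap B=\emptyset$, the maximizing indices are the same at $x$ as at $a\in\HH(\lf)$, so $x\in\HH(\lf)$. Otherwise, they form the set $Z\cap B$. Hence $x\notin\HH(\lf)$ if, and only if, $\lf$ cuts $(a,B)$. It remains to apply Proposition~\ref{prop:essential} to $\QQ=\bigcap_{\lf}\HH(\lf)$.
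\end{proof}

\begin{lemma}\label{lem:positive}
If $\lf$ cuts $(a,B)$, then $\varphi:=\init_a(\lf)$ has a positive entry in every $A_r(a)$.
\end{lemma}

\begin{proof}
Take $b\in B$ with $\varphi_b<0$, and $s$ with $b\in A_s(a)\subset B\cup A_r(a)$. Since $\varphi\cdot c^s\geq0$, some $k\in A_s(a)$ satisfies $\varphi_k>0$, and $k$ cannot belong to $B$.
\end{proof}

The last result of this section is our source of facets.

\begin{lemma}\label{lem:residue}
Assume $C_a$ has dimension $n$. Then $\liftP$ has dimension $n$, and every facet normal $\varphi$ of $C_a$ is a positive multiple of $\init_a(\lf)$ for some facet normal $\lf$ of $\liftP$.
\end{lemma}

\begin{proof}
After multiplying coordinates and generators by powers of $t$, we may assume that $a=0$ and that $\lv^r\in\mathcal{O}^n$ has residue $c^r$. Some $n$ of the $\lv^r$ form a matrix whose determinant has non-zero residue. This matrix is invertible over $\mathcal{O}$, and so $\liftP$ has dimension $n$.

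Let $\bm{s}:=\sum_r\lv^r$, and let $\lf^1,\dots,\lf^m$ be the facet normals of $\liftP$, scaled so that $\lf^h\cdot\bm{s}=1$. Then $0\leq\lf^h\cdot\lv^r\leq1$ for all $r$, whence $\lf^h\in\mathcal{O}^n$. Its residue is non-zero because $\lf^h\cdot\bm{s}=1$, so it equals $\init_a(\lf^h)$.

Let $\bm{\eta}$ be the maximum of $0$ and of the series $-(\varphi\cdot\lv^r)/(e_{[n]}\cdot\lv^r)$, $r\in[p]$. It lies in $\mathcal{O}$ and has residue $0$, since $\varphi\cdot c^r\geq0$ and $e_{[n]}\cdot c^r>0$. The form $\varphi+\bm{\eta}e_{[n]}$ is non-negative on $\liftP$, so it equals $\sum_h\bm{\lambda}_h\lf^h$ with $\bm{\lambda}_h\geq0$. Evaluating at $\bm{s}$ shows that $\sum_h\bm{\lambda}_h$, and hence each $\bm{\lambda}_h$, lies in $\mathcal{O}$. Taking residues, we express $\varphi$ as a non-negative combination of the forms $\init_a(\lf^h)$. These belong to the dual cone of $C_a$, of which $\varphi$ spans an extreme ray. So one of them is a positive multiple of $\varphi$.
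\end{proof}

\section{Proof of the theorem on the explicit lift}\label{sec:explicit}

\subsection{Exactness}

We prove a more precise statement than the first part of Theorem~\ref{th:explicit}.

\begin{theorem}\label{th:Ij}
Let $M>n-2$. For every $(I,j)$-pseudovertex $a$ of $\PP$, the cone $\liftP_M$ has dimension $n$ and has a facet normal $\lf$ with $\HH(\lf)=\HH(a,I)$.
\end{theorem}

\begin{proof}
Let $(v^r,m_r)$, $r\in[p]$, be the list of all pairs formed by an extreme point and one of its types. Write $A_r:=A_r(a)$ and $J:=[n]\setminus I$. The initial vector $c^r$ is $e_{A_r}$, except that its entry $m_r$ equals $M$ when $m_r\in A_r$. By Lemma~\ref{lem:residue}, it suffices to show that $C_a$ has dimension $n$ and has a facet normal which is positive on $I$ and negative on $J$.

If $\PP$ is a single point, then $A_r=[n]$ for all $r$, and $I=\{i\}$ by~\ref{P2}. The initial vectors are $e_{[n]}+(M-1)e_k$, $k\in[n]$. They are independent since $M>1$, and $(M+n-1)e_i-e_{[n]}$ is the required facet normal. From now on we assume that $\PP$ is not a point.

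For $k\in[n]$, set $R_k:=\{r\mid m_r=k\text{ and }k\in A_r\}$, and let $R_J:=\bigcup_{k\in J}R_k$. By Lemma~\ref{lem:descent},
\begin{equation}\label{eq:descent}
k\in A_r\implies A_s\subset A_r\text{ for some }s\in R_k\;.
\end{equation}
In particular, no $R_k$ is empty, by~\eqref{eq:member}. We also have
\begin{equation}\label{eq:size}
|A_r\cap J|\leq n-2\quad\text{for all }r\notin R_J\;.
\end{equation}
Indeed, otherwise $I=\{i\}$, $A_r=[n]$ and $m_r=i$. Then $a=v^r$ is extreme of type $i$ while $\PP\subset\Sec(a,i)$, so that $\PP=\{a\}$.

We write a linear form as $\varphi=(\alpha,-\beta)$ with $\alpha\in\R^I$ and $\beta\in\R^J$. For $D\subset[n]$, we set $\alpha(D):=\sum_{i\in D\cap I}\alpha_i$ and $\beta(D):=\sum_{k\in D\cap J}\beta_k$. Let $\Gamma$ be the set of forms such that $\alpha\geq0$, $\alpha(I)=1$, $\beta\geq0$, and
\begin{equation}\label{eq:gamma}
\min_{r\in R_k}\varphi\cdot c^r=0\quad\text{for all }k\in J\;.
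\end{equation}
Condition~\eqref{eq:gamma} says that $\beta$ is a fixed point of the map $\Phi_\alpha$ given by
\[
\Phi_\alpha(\beta)_k:=\frac1M\min_{r\in R_k}\bigl(\alpha(A_r)-\beta(A_r\setminus\{k\})\bigr)\qquad(k\in J)\;.
\]
For $\alpha\geq0$, consider the box
\[
\Pi_\alpha:=\{\beta\in\R^J\mid 0\leq M\beta_k\leq\alpha(A_s)\text{ for all }k\in J\text{ and }s\in R_k\}\;.
\]
Every $(\alpha,-\beta)\in\Gamma$ satisfies $\beta\in\Pi_\alpha$, so $\Gamma$ is compact. By~\eqref{eq:descent}, every $\beta\in\Pi_\alpha$ satisfies
\begin{equation}\label{eq:single}
M\beta_k\leq\alpha(A_r)\quad\text{for all }r\in[p]\text{ and }k\in A_r\cap J\;.
\end{equation}
With $\theta:=(n-2)/M<1$, this gives
\begin{equation}\label{eq:sum}
\beta(D)\leq\theta\,\alpha(A_r)\quad\text{whenever }D\subset A_r\text{ and }|D\cap J|\leq n-2\;.
\end{equation}

Suppose that all entries of $\alpha$ are positive. Then $\alpha(A_r)>0$ for all $r$, by~\ref{P1}. As $|J|\leq n-1$, we can apply~\eqref{eq:sum} to $D=A_r\setminus\{k\}$ for $k\in J$. Hence $\Phi_\alpha$ maps $\Pi_\alpha$ into itself, and all entries of $\Phi_\alpha(\beta)$ are positive for $\beta\in\Pi_\alpha$. By Brouwer's theorem, $\Phi_\alpha$ has a fixed point in $\Pi_\alpha$. Thus $\Gamma$ contains a form with $\beta_j>0$.

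Among the elements of $\Gamma$ which maximize $\beta_j$, choose one, $\varphi=(\alpha,-\beta)$, of largest Euclidean norm. By~\ref{P2} and~\eqref{eq:single}, we have $\alpha_i\geq M\beta_j>0$ for all $i\in I$. By the previous paragraph, all entries of $\beta=\Phi_\alpha(\beta)$ are positive too. So $\varphi$ has the required signs.

For $r\in R_J$ we have $\varphi\cdot c^r\geq0$ by~\eqref{eq:gamma}. For $r\notin R_J$, \eqref{eq:size} and~\eqref{eq:sum} give
\[
\varphi\cdot c^r\geq\alpha(A_r)-\beta(A_r)\geq(1-\theta)\,\alpha(A_r)>0\;.
\]
Such an index $r$ exists, since $R_i\neq\emptyset$ for $i\in I$. Therefore $\varphi$ is non-negative on $C_a$, and does not vanish identically on it.

It remains to show that the vectors $c^r$ with $\varphi\cdot c^r=0$ span a space of dimension $n-1$. If they do not, there is $d\neq0$ orthogonal to all of them and to $e_I$. For small $\epsilon>0$, both forms $\varphi\pm\epsilon d$ have the same signs as $\varphi$ and satisfy~\eqref{eq:gamma}, so they belong to $\Gamma$. The maximality of $\beta_j$ forces $d_j=0$. Then one of the two forms maximizes $\beta_j$ and has a larger norm than $\varphi$, a contradiction. Hence $C_a$ has dimension $n$, and $\varphi$ is one of its facet normals.
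\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Let $M>n-2$, and let $(a,B)$ be an essential pair. By Lemma~\ref{lem:essIj} and Theorem~\ref{th:Ij}, the cone $\liftP_M$ has dimension $n$ and has a facet normal $\lf$ such that $\HH(\lf)=\HH(a,I)$ with $I\cap B=\emptyset$. This half-space contains none of the points $a+\epsilon e_B$, $\epsilon>0$. So $\liftP_M$ is exact by Proposition~\ref{prop:essential}.

For the second assertion, take $v^1:=e_1$, $v^l:=e_1+e_l$ for $1<l<n$, and $v^n:=0$. They generate
\[
\PP=\{x\mid x_n\leq x_l\leq x_1\leq x_n+1\text{ for }1<l<n\}\;,
\]
because this set is tropically convex, contains the $v^k$, and each of its points can be written as $x=(x_n\odot v^n)\oplus\bigoplus_{k<n}(x_k-1)\odot v^k$. It is a full-dimensional ordinary polytope, hence pure. The inequalities show that $v^k$ is extreme of type $k$, which is its only type by~\ref{E2}.

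At $a=0$, the initial vectors of $\liftP_M$ are $c^1=Me_1$, $c^l=e_1+Me_l$ and $c^n=e_{[n]}+(M-1)e_n$. They are independent, so $\liftP_M$ is a simplicial cone. The pair $(0,\{2,\dots,n\})$ is essential. Suppose that $\lf$ cuts it, and let $\varphi:=\init_0(\lf)$. Then $\varphi_1>0$ by Lemma~\ref{lem:positive}. By~\eqref{eq:initial}, the facet does not contain the first generator, so it contains all the others, and $\varphi\cdot c^k=0$ for $k\geq2$. This yields
\[
\varphi_l=-\frac{\varphi_1}{M}\quad(1<l<n)\;,\qquad\varphi_n=\frac{n-2-M}{M^2}\,\varphi_1\;.
\]
As $\varphi_n\leq0$, we get $M\geq n-2$. By Proposition~\ref{prop:criterion}, $\liftP_M$ is not exact when $M<n-2$.
\end{proof}

\begin{example}
For $n=4$ and $M=1$, the last lift is defined by the inequalities $\bm{x}_2\geq\bm{x}_4$, $\bm{x}_3\geq\bm{x}_4$, $t^{-1}\bm{x}_4\geq\bm{x}_1$ and $\bm{x}_1+\bm{x}_4\geq\bm{x}_2+\bm{x}_3$. Their images all contain the points $(\lambda,0,0,0)$ with $\lambda<0$, which lie outside $\PP$.
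\end{example}

\begin{remark}
Every point of $\PP$ is the valuation of a vector of $\liftP_M$, so non-extreme generators can be lifted without changing the cone. When $\PP$ is pure, $\liftP_M$ is therefore a lift of any prescribed generators, with one vector for each of them, as required in~\cite{AK17}.
\end{remark}

\subsection{The number of extreme rays}

Let $\tau(\PP)$ be the number of vectors~\eqref{eq:lift}. The sectors with a given apex cover $\tproj^{n-1}$, so an extreme point has $n$ types only if $\PP$ is a point. Hence $\tau(\PP)\leq(n-1)q$ when $\PP$ has $q\geq2$ extreme points.

\begin{proposition}\label{prop:number}
\begin{enumerate}[label=(\roman*)]
\item Assume that each extreme point of $\PP$ has either one type or at least $n-1$ types, as is the case if $\PP$ is pure or $n=3$. Then every exact lift of $\PP$ has at least $\tau(\PP)$ extreme rays.
\item For every $q\geq2$, there is a polytope in $\tproj^{n-1}$ with $q$ extreme points, all of whose exact lifts have at least $(n-1)(q-1)/2$ extreme rays.
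\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lv^1,\dots,\lv^p$ span the extreme rays of an exact lift. Their valuations $v^r$ generate $\PP$, so they include every extreme point. Each facet contains at least $n-1$ of the $\lv^r$.

(i) If $\PP$ is a point, then $p\geq n=\tau(\PP)$. Otherwise, it suffices to show that an extreme point $a$ whose set of types is $B=[n]\setminus\{i\}$ occurs at least $n-1$ times among the $v^r$. We have $A_r(a)=[n]$ if $v^r=a$, and $A_r(a)=\{i\}$ otherwise. So $(a,B)$ is essential, and it is cut by some facet normal $\lf$. The $i$-th entry of $\init_a(\lf)$ is positive by Lemma~\ref{lem:positive}. By~\eqref{eq:initial}, $\lf\cdot\lv^r=0$ is then possible only if $v^r=a$.

(ii) Let $\PP$ be generated by the points $u^h:=(0,\dots,0,h,-h)$, $h\in[q]$, which are all extreme of type $1$. Let $B:=[n-2]$. The coordinates indexed by $B$ of a point of $\PP$ are equal, and we normalize them to $0$. For $s\in[q-1]$, let $a^s:=(0,\dots,0,s+1,-s)\in\PP$. The set of indices at which $u^h-a^s$ is largest is $\{n\}$, $B\cup\{n\}$, $B\cup\{n-1\}$ or $\{n-1\}$, according as $h<s$, $h=s$, $h=s+1$ or $h>s+1$. So $(a^s,B)$ is essential, and it is cut by a facet normal $\lf^s$. Since $B\cup\{n\}$ and $B\cup\{n-1\}$ are feasible, the last two entries of $\init_{a^s}(\lf^s)$ are positive by Lemma~\ref{lem:positive}.

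If $\lf^s\cdot\lv^r=0$, then $A_r(a^s)$ must meet $B$, which means that $v^r_{n-1}\leq s+1$ and $v^r_n\leq-s$. On the other hand, by~\eqref{eq:member} there is $h$, depending only on $r$, with $u^h\in\Sec(v^r,1)$, that is, $h\leq v^r_{n-1}$ and $-h\leq v^r_n$. Hence $s\in\{h-1,h\}$. Counting the pairs $(r,s)$ with $\lf^s\cdot\lv^r=0$, we obtain $2p\geq(n-1)(q-1)$.
\end{proof}

\section{Proof of the theorem on arbitrary lifts}\label{sec:all}

Theorem~\ref{th:all} is the conjunction of Propositions~\ref{prop:sufficient}, \ref{prop:generic} and~\ref{prop:necessary} below. When an essential pair $(a,B)$ is fixed, we write $A_r$ for $A_r(a)$.

\subsection{Sufficiency}

\begin{proposition}\label{prop:sufficient}
If all essential pairs are regular, then every lift of the generators is exact.
\end{proposition}

\begin{proof}
Fix a lift and an essential pair $(a,B)$. By Lemma~\ref{lem:residue} and Proposition~\ref{prop:criterion}, it suffices to show that $C_a$ has dimension $n$ and has a facet normal which is negative on $B$.

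By~\ref{R1}, there are points $z\in\PP$ arbitrarily close to $a$ such that the entries of $z-a$ are pairwise distinct. By~\eqref{eq:member} and~\eqref{eq:near}, each $k\in[n]$ is the unique minimizer of $z-a$ on some set $A_{r(k)}$. If the indices are ordered according to $z-a$, the vectors $c^{r(k)}$ form a triangular matrix with positive diagonal. So $C_a$ has dimension $n$.

Let $i$ be given by~\ref{R2}. Since $B$ contains no $A_r$, every $A_r\subset B\cup\{i\}$ is $\{i\}$ or $\{i,b\}$ with $b\in B$, and each set $\{i,b\}$ occurs. Let $\beta_b>0$ be the largest ratio $c^r_b/c^r_i$ among the $r$ with $A_r=\{i,b\}$. Set $u^b:=e_i+\beta_be_b\in C_a$ and $u:=\sum_{b\in B}u^b$. A vector of $C_a$ supported in $B\cup\{i\}$ is a non-negative combination of vectors $c^r$ with $A_r\subset B\cup\{i\}$, so it satisfies $x_i\geq\sum_{b\in B}x_b/\beta_b$. As $u$ satisfies this with equality, $u-\epsilon e_i\notin C_a$ for all $\epsilon>0$. Hence some facet normal $\varphi$ of $C_a$ has $\varphi\cdot u=0$ and $\varphi_i>0$. Then $\varphi\cdot u^b=0$, and $\varphi_b=-\varphi_i/\beta_b<0$, for all $b\in B$.
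\end{proof}

The following special case already contains the second statement of~\cite[Theorem~1]{AK17}.

\begin{corollary}\label{cor:pairs}
Assume that $\PP$ is pure and that, for all $r\neq s$, the largest entry of $v^s-v^r$ is attained only once. Then every lift of the generators is exact. This applies in particular if $\PP$ is pure and $(v^r_k)$ has no tropically singular $2\times2$ submatrix.
\end{corollary}

\begin{proof}
Let $(a,B)$ be essential. By Lemma~\ref{lem:pure}, one of the sets $A_r$ is a singleton $\{i\}$. Then $i\notin B$, and $B\cup\{i\}$ is feasible. Suppose that some $A_r\subset B\cup\{i\}$ contains two elements of $B$. By~\ref{E2}, one of them, say $k$, is not a type of $v^r$. Lemma~\ref{lem:descent} gives $s\neq r$ with $v^s\in\Sec(v^r,k)$ and $k\in A_s\subset A_r$. As $A_s\not\subset B$, we have $i\in A_s$. Therefore $v^s_i-v^s_k=a_i-a_k=v^r_i-v^r_k$, and the largest entry of $v^s-v^r$ is attained at both $k$ and $i$. This contradiction proves~\ref{R2}.
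\end{proof}

\subsection{Necessity when the generators are in general position}

\begin{lemma}\label{lem:graph}
Let $(a,B)$ be an essential pair. Assume that all the sets $A_r$ have at most two elements, that one of them is a singleton, and that those with two elements form a connected graph on $[n]$. Then $(a,B)$ is regular.
\end{lemma}

\begin{proof}
If $\{i\}$ is the singleton, then~\ref{R2} holds for $i$. Enumerate $[n]$ as $k_1=i,k_2,\dots,k_n$ so that each $F_m:=\{k_1,\dots,k_m\}$ induces a connected subgraph. These sets are feasible. For small $\epsilon_1>\dots>\epsilon_n>0$, the point $a+\sum_m\epsilon_me_{k_m}=\bigoplus_m(a+\epsilon_me_{F_m})$ lies in $\PP$ by~\eqref{eq:feasible}. These points form an open set with $a$ in its closure, which proves~\ref{R1}.
\end{proof}

\begin{proposition}\label{prop:generic}
If the generators are in general position and have an exact lift, then all essential pairs are regular.
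\end{proposition}

\begin{proof}
Let $(a,B)$ be essential, and consider the bipartite graph which joins each $r\in[p]$ to the elements of $A_r$. The two perfect matchings of a cycle in this graph would both be maximizing permutations for the corresponding submatrix of $(v^r_k)$. So the graph is a forest, which gives $\sum_r(|A_r|-1)\leq n-1$.

Let $\lf$ cut $(a,B)$, and let $R$ index $n-1$ generators lying on its facet. By~\eqref{eq:initial} and Lemma~\ref{lem:positive}, $|A_r|\geq2$ for $r\in R$. Hence the sets $A_r$ with $r\in R$ are the edges of a spanning tree of $[n]$, and all the others are singletons. There is at least one singleton, since the lift has dimension $n$ and so $p\geq n$. We conclude by Lemma~\ref{lem:graph}.
\end{proof}

\subsection{Necessity when the polytope is pure}

We now have to construct a non-exact lift. The difficulty is that the initial form of a facet normal of a lift need not be a facet normal of the initial cone. We get around this by choosing generic leading coefficients.

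\begin{lemma}\label{lem:generic}
Let $d^1,\dots,d^m\in\R^n$ be vectors whose non-zero entries, taken together, are algebraically independent over $\mathbb{Q}$. Let $\psi\neq0$ be orthogonal to all of them, and assume that its support $Z$ meets the support of each $d^r$. Then the restrictions of the $d^r$ to $Z$ are linearly independent, and $m\leq|Z|-1$.
\end{lemma}

\begin{proof}
Restrict all vectors to $Z$, and suppose that $d^r$ lies in the span $W$ of the others. The space $W$ is defined by linear equations over the field generated by the entries of these other vectors. The non-zero entries of $d^r$ are linearly independent over this field. So, if $k$ is in the support of $d^r$, none of the equations involves the $k$-th coordinate, and $e_k\in W$. This gives $\psi_k=0$, a contradiction. The bound follows because the vectors are orthogonal to $\psi$.
\end{proof}

\begin{proposition}\label{prop:necessary}
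If $\PP$ is pure and some essential pair is not regular, then the generators have a lift which is not exact. Its leading coefficients can be taken algebraically independent over $\mathbb{Q}$.
\end{proposition}

\begin{proof}
Let $(a,B)$ be essential and not regular, so that~\ref{R2} fails. Let $I$ be the set of indices $i$ such that $\{i\}$ is one of the $A_r$. Then $I\cap B=\emptyset$, and every $A_r$ meets $I$ by Lemma~\ref{lem:pure}. For each $i\in I$ the set $B\cup\{i\}$ is feasible, so there is an index $r_i$ such that
\[
A_{r_i}=\{i\}\cup E_i\;,\qquad E_i\subset B\;,\qquad|E_i|\geq2\;.
\]
The indices $r_i$ are pairwise distinct. We call them \emph{special}, and the other elements of $[p]$ \emph{ordinary}. Set $\ell(r_i,k):=2^i$ for $k\in E_i$, and $\ell(r,k):=0$ in all other cases. Choose positive reals $\gamma^r_k$ which are algebraically independent over $\mathbb{Q}$. For each positive integer $\mu$, consider the lift given by
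\[
\lv^r_k:=\gamma^r_k\,\mu^{\ell(r,k)}\,t^{-v^r_k}\;,
\]
and let $c^r(\mu)$ be its initial vectors at $a$. Its leading coefficients are algebraically independent. We assume that all these lifts are exact, and derive a contradiction.

Fix $\mu$. Let $\lf$ cut $(a,B)$, let $\varphi:=\init_a(\lf)$, and let $R$ index $n-1$ generators lying on the facet. By~\eqref{eq:initial} and Lemmas~\ref{lem:positive} and~\ref{lem:generic}, the vectors $c^r(\mu)$, $r\in R$, are linearly independent, and $\varphi$ has no zero entry. Thus $\varphi$ is negative on $B$. Up to a positive factor and a sign, it is the vector of signed maximal minors of the matrix formed by these $n-1$ vectors.

The same set $R$ and the same sign occur for infinitely many $\mu$. Hence there is a vector $\varphi(\mu)$ of non-zero real polynomials in $\mu$ such that, for arbitrarily large $\mu$,
\[
\varphi_b(\mu)<0\quad(b\in B)\;,\qquad\varphi(\mu)\cdot c^r(\mu)\geq0\quad(r\in[p])\;,\qquad\varphi(\mu)\cdot c^r(\mu)=0\quad(r\in R)\;.
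\]
Let $w_k$ be the degree of $\varphi_k(\mu)$, and $\psi_k\neq0$ the coefficient of $\mu^{w_k}$ in it. Let $D_r$ be the set of $k\in A_r$ which maximize $w_k+\ell(r,k)$, and set $d^r:=\sum_{k\in D_r}\gamma^r_ke_k$. Keeping the terms of highest degree, we get
\[
\psi_b<0\quad(b\in B)\;,\qquad\psi\cdot d^r\geq0\quad(r\in[p])\;,\qquad\psi\cdot d^r=0\quad(r\in R)\;.
\]
In particular, $D_{r_i}$ contains $i$, and it also meets $E_i$ if $r_i\in R$. In other words,
\begin{equation}\label{eq:gap}
w_i\geq2^i+\max_{k\in E_i}w_k\quad\text{for all }i\in I,\text{ with equality if }r_i\in R\;.
\end{equation}

Partition $[n]$ into \emph{levels} $Z_1,\dots,Z_q$ according to the value of $w$, which we call the \emph{height} of the level. We count the elements of $R$. If $r$ is ordinary, then $D_r$ lies in one level, whose height is at least $h:=\min_{i\in I}w_i$ because $A_r$ meets $I$. By Lemma~\ref{lem:generic} applied to the restriction of $\psi$ to $Z_m$, at most $|Z_m|-1$ ordinary indices $r\in R$ satisfy $D_r\subset Z_m$.

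With each special index $r_i\in R$, we associate an edge between the levels of heights $w_i$ and $w_i-2^i$; the latter level exists by~\eqref{eq:gap}. A non-empty signed sum of distinct powers of $2$ is never zero, so these edges are distinct and form a forest on the set of levels. There are thus at most $q-1$ of them. Altogether,
\[
n-1=|R|\leq\sum_{m=1}^q(|Z_m|-1)+(q-1)=n-1\;,
\]
and all our bounds are attained. This has two consequences: every level of height less than $h$ is a singleton, and the edges form a spanning tree on the set of levels.

Finally, let $b$ minimize $w$ on $B$. Applying~\eqref{eq:gap} to an index $i$ with $w_i=h$, we find $w_b<h$. So $\{b\}$ is a level, and it is incident to the edge associated with some $r_i\in R$. As $w_i\geq h$, it is the lower end of this edge, that is, $w_b=\max_{k\in E_i}w_k$. By the choice of $b$, all elements of $E_i$ have height $w_b$. Hence $E_i=\{b\}$, which contradicts $|E_i|\geq2$.
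\end{proof}

We end with an example in which all lifts of the generators are exact, although the polytope is not pure and the generators are not in general position. By Proposition~\ref{prop:number}, no lift of distinct generators of a non-pure polytope is exact when $n=3$, so the dimension is the smallest possible.

\begin{example}\label{ex:nonpure}
Let $\PP\subset\tproj^3$ be generated by
\[
v^1=(0,0,0,0),\quad v^2=(0,2,3,1),\quad v^3=(0,2,1,3),\quad v^4=(0,1,4,1),\quad v^5=(0,1,1,4)\;.
\]
These points are extreme, with sets of types $\{1,2\}$, $\{2\}$, $\{2\}$, $\{3\}$ and $\{4\}$. So $\PP$ is not pure, by~\ref{E2}.

In view of Lemma~\ref{lem:essIj}, we list the $(I,j)$-pseudovertices. By~\eqref{eq:member} and~\ref{P1}, such a point satisfies $a_k=\max_r\bigl(v^r_k-\max_{i\in I}(v^r_i-a_i)\bigr)$ for all $k$. This determines $a$ when $|I|=1$. If $|I|\geq2$, then~\ref{P2} requires $|I|$ extreme points of type $j$, so $j=2$. With the second coordinate normalized to $0$, the extreme points of type $2$ are $(0,0,0,0)$, $(-2,0,1,-1)$ and $(-2,0,-1,1)$. On the coordinates in $I$, the point $a$ is the maximum of $|I|$ of them, each attaining it in exactly one coordinate, and none of the three is smaller than $a$ in all these coordinates. Up to the symmetry which exchanges the last two coordinates, we obtain the following list.
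\[
\begin{array}{c|c|ccccc}
I&a&A_1&A_2&A_3&A_4&A_5\\\hline
\{1\}&(0,2,4,4)&\{1\}&\{1,2\}&\{1,2\}&\{1,3\}&\{1,4\}\\
\{2\}&(0,0,3,3)&\{1,2\}&\{2\}&\{2\}&\{2,3\}&\{2,4\}\\
\{3\}&(0,1,0,3)&\{1,3\}&\{3\}&\{2,3\}&\{3\}&\{3,4\}\\
\{1,3,4\}&(0,0,1,1)&\{1,2\}&\{2,3\}&\{2,4\}&\{3\}&\{4\}\\
\{3,4\}&(0,0,0,1)&\{1,2,3\}&\{3\}&\{2,4\}&\{3\}&\{4\}
\end{array}
\]
In the first four rows, every essential pair is regular by Lemma~\ref{lem:graph}. The last row carries no essential pair. Indeed, $B$ would be contained in $\{1,2\}$, the feasibility of $B\cup\{3\}$ would force $B=\{1,2\}$, and then $B\cup\{4\}$ would not be feasible. By Theorem~\ref{th:all}, every lift of $v^1,\dots,v^5$ is exact.
\end{example}

\end{document}
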